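\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\irr}[1]{\mathrm{Irr}(#1)}
\newcommand{\cent}[2]{\mathbf{C}_{#1}(#2)}
\newcommand{\oh}[2]{\mathbf{O}_{#1}(#2)}
\newcommand{\zent}[1]{\mathbf{Z}(#1)}
\newcommand{\F}{\mathbf{F}}
\newcommand{\nor}{\trianglelefteq}

\title[Irreducible induction and the Baer--Suzuki theorem]
{Irreducible Induction and the Baer--Suzuki Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Halasi, Mar\'oti, Navarro and Tiep proved that a maximal nilpotent
subgroup of a finite group contains the generalized Fitting subgroup
whenever one of its characters induces irreducibly. We give a short
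proof which does not use the classification of finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}

Mackey's formula shows that a character of a subgroup $H$ of a finite
group $G$ can induce irreducibly only if the intersections $H\cap H^g$
are rather special. For nilpotent $H$, this has a strong effect on the
normal structure of $G$. Let $\F(G)$ and $\F^*(G)$ denote the Fitting
subgroup and the generalized Fitting subgroup of $G$. The purpose of
this note is to give an elementary proof of the following theorem of
Halasi, Mar\'oti, Navarro and Tiep \cite[Theorem A]{HMNT}.

\begin{thmA}
Let $H$ be maximal among the nilpotent subgroups of a finite group $G$.
If $\gamma^G$ is irreducible for some $\gamma\in\irr H$, then
$\F^*(G)=\F(G)\le H$.
\end{thmA}

The inclusion $\F(G)\le H$ goes back to Navarro \cite{N} (see
\cite[Theorem 5.1]{HMNT}). Two other earlier results concern
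subnormality. If a character of a subgroup $H$ induces irreducibly to
$G$, then $\zent H$ is subnormal in $G$ when $H$ is abelian, by Riese
\cite{R} (see also \cite[Theorem 6.2]{NR}), and when $H$ is a Sylow
subgroup, by Riese and Schmid \cite{RS}. None of these results is
assumed here. In fact, our argument shows that the last two need no
hypothesis on the structure of $H$.

\begin{thmB}
Let $H$ be any subgroup of a finite group $G$. If $\gamma^G$ is
irreducible for some $\gamma\in\irr H$, then $\zent H\le\F(G)$.
In particular, $\zent H$ is subnormal in $G$.
\end{thmB}

The proof of Theorem A in \cite{HMNT}, the only earlier one that we know
of, depends on the classification of finite simple groups. It uses the
inequality $|Y|^2<|X|$ for nilpotent subgroups $Y$ of almost simple
groups $X$, a refinement of this inequality, computer calculations, and
the character tables of the covering groups of five simple groups. We
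neither use nor reprove these bounds. Apart from basic facts on
commutators and subnormal subgroups, we need only Mackey's formula and
the Baer--Suzuki theorem.

Our starting point is a known observation: if $\gamma^G$ is irreducible,
then no $g\in G\setminus H$ centralizes $H\cap H^g$. Hiss, Husen and
Magaard \cite[Lemmas 2.2 and 2.3]{HHM} use it to study imprimitive
modules of quasisimple groups, and they note that $g$ does centralize
$H\cap H^g$ if $H=\cent Gz$ and $g\in\langle z,z^g\rangle$. The step
that we add is a general way to find such elements. We make $H\cap H^g$
as large as possible subject to $\langle z,z^g\rangle$ not being a
$p$-group, and then apply the Baer--Suzuki theorem inside the
centralizer of this intersection. (A related argument, with minimal
intersections, proves Zenkov's theorem on abelian subgroups; see
\cite{Z} and \cite[Theorem 2.18]{I}.)

The outcome is the next result, from which Theorem A follows quickly.
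A normal subgroup $K$ of $G$ is \emph{hypercentral} in $G$ if
$[K,G,\dots,G]=1$ for sufficiently many copies of $G$. Theorem B is the
case $K=1$.

\begin{thmC}
Let $H$ be a subgroup of a finite group $G$, and assume that $\gamma^G$
is irreducible for some $\gamma\in\irr H$. Let $K\le H$ be a
hypercentral normal subgroup of $G$, and write $Z/K=\zent{H/K}$. Then
$Z\le\F(G)$.
\end{thmC}

\section{Intersections of conjugates}

In this section we prove Theorem C. All groups are finite. We need three
known facts, the first of which is the observation mentioned above
\cite[Lemma 2.2]{HHM}.

\begin{lem}\label{mackey}
Let $H\le G$, and assume that $\gamma^G$ is irreducible for some
$\gamma\in\irr H$. If $g\in G$ centralizes $H\cap H^g$, then $g\in H$.
\end{lem}

\begin{proof}
By Mackey's formula and Frobenius reciprocity,
\[
1=[\gamma^G,\gamma^G]
 =\sum_t\,[\gamma_{H\cap H^t},(\gamma^t)_{H\cap H^t}],
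\]
where $t$ runs over representatives of the double cosets $HtH$, and
$\gamma^t(x)=\gamma(txt^{-1})$ for $x\in H^t$. Each term is a
non-negative integer. If $t$ centralizes $H\cap H^t$, then the two
restrictions are equal and the term is positive. If $g\notin H$, we may
take both $1$ and $g$ among the representatives, and then the sum is at
least $2$.
\end{proof}

The second is the Baer--Suzuki theorem \cite[Theorem 3.8.2]{G}. A short
proof by Sylow theory is given in \cite{AL}.

\begin{thm}[Baer--Suzuki]\label{baer}
Let $p$ be a prime and let $z\in G$. If $\langle z,z^g\rangle$ is a
$p$-group for every $g\in G$, then $z\in\oh pG$.
\end{thm}

The third is a case of Kaloujnine's theorem on groups that stabilize a
normal series. We include the usual proof.

\begin{lem}\label{stable}
Let $K$ be a hypercentral normal subgroup of $G$, and let $D,L\le G$
satisfy $[D,L]\le K\le D$. Then $\cent LD\nor L$, and $L/\cent LD$ is
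nilpotent.
\end{lem}

\begin{proof}
Since $[D,L]\le D$, the group $L$ normalizes $D$, and so
$\cent LD\nor L$. Put $D_0=D$, $D_1=K$ and $D_{j+1}=[D_j,G]$ for
$j\ge1$. Then $D_j\nor G$ for $j\ge1$, and $D_n=1$ for some $n\ge1$. Let
$L=L_1\ge L_2\ge\cdots$ be the lower central series of $L$. We claim
that $[D_j,L_i]\le D_{i+j}$ for all $i\ge1$ and $j\ge0$. For $i=1$ this
holds by hypothesis and by the definition of the $D_j$. If it holds for
$i$, then both $[L,D_j,L_i]$ and $[D_j,L_i,L]$ lie in $D_{i+j+1}$, and
by the three subgroups lemma so does $[L_i,L,D_j]=[D_j,L_{i+1}]$. The
claim follows, and it gives $[D,L_n]=1$.
\end{proof}

\begin{proof}[Proof of Theorem C]
As $Z$ is generated by its elements of prime power order, it is enough
to show that $z\in\oh pG$ whenever $p$ is a prime and $z\in Z$ is a
$p$-element. Suppose that $z\notin\oh pG$. By Theorem \ref{baer}, the set
\[
\mathcal B=\{g\in G \mid \langle z,z^g\rangle
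\text{ is not a $p$-group}\}
\]
is not empty. Choose $g\in\mathcal B$ with $|H\cap H^g|$ as large as
possible, and put
\[
D=H\cap H^g,\qquad L=\langle z,z^g\rangle,\qquad C=\cent LD .
\]
Note that $K\le D$. Modulo $K$, the element $z$ centralizes $H$ and the
element $z^g$ centralizes $H^g$. Hence $[D,L]\le K$. By Lemma
\ref{stable}, we have that $C\nor L$ and $L/C$ is nilpotent. Therefore
$M=\langle z\rangle C$ is subnormal in $L$, and so $\oh pM\le\oh pL$.

Now $z\notin\oh pL$, since otherwise $L=\oh pL\langle z^g\rangle$ would
be a $p$-group. Thus $z\notin\oh pM$, and Theorem \ref{baer}, applied in
$M$, gives an element $m\in M\cap\mathcal B$. Write $m=z^ic$ with
$c\in C$. Then $z^c=z^m$, so $c\in\mathcal B$.

Since $c$ centralizes $D$, we have $D=D^c\le H\cap H^c$, and the choice
of $g$ forces $D=H\cap H^c$. So $c$ centralizes $H\cap H^c$, and
$c\in H$ by Lemma \ref{mackey}. But then $D=H\cap H^c=H$ contains $z$,
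and hence $z^c=z$. This contradicts $c\in\mathcal B$.
\end{proof}

\section{Proof of Theorem A}

Recall that a component of $G$ is a subnormal quasisimple subgroup, and
that $\F^*(G)=\mathbf E(G)\F(G)$, where $\mathbf E(G)$ is the perfect
normal subgroup generated by the components. In any finite group, the
components centralize the Fitting subgroup (see \cite[Section 9A]{I}).
The following lemma handles both factors of $\F^*(G)$.

\begin{lem}\label{centralize}
Let $H$ be a nilpotent subgroup of $G$, and assume that $\gamma^G$ is
irreducible for some $\gamma\in\irr H$. Let $N\nor G$ and $Q\nor H$. If
$Q\cap\F(HN)$ centralizes $N$, then $Q$ centralizes $N$.
\end{lem}

\begin{proof}
The character $\gamma^{HN}$ is irreducible, because it induces
$\gamma^G$. So we may assume that $G=HN$. The subgroup $K=\cent QN$ is
normalized by $H$ and centralized by $N$. Hence $K\nor G$, and every
element of $G$ acts on $K$ as some element of $H$ does. Since $K\le H$
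and $H$ is nilpotent, it follows that $K$ is hypercentral in $G$.

Write $Z/K=\zent{H/K}$. By Theorem C and the hypothesis,
\[
Q\cap Z\le Q\cap\F(G)\le K .
\]
So the normal subgroup $Q/K$ of the nilpotent group $H/K$ meets the
center trivially. Therefore $Q=K$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $E=\mathbf E(G)$. The components of $G$ are also components of $HE$,
so $E$ centralizes $\F(HE)$. By Lemma \ref{centralize} with $N=E$ and
$Q=H$, we see that $E$ centralizes $H$. Hence $E\le H$ by Lemma
\ref{mackey}. Being both perfect and nilpotent, $E$ is trivial. Thus
$\F^*(G)=\F(G)$.

Now let $p$ be a prime and let $N=\oh pG$. Write $H=P\times Q$, where
$P$ is a $p$-group and $Q$ is a $p'$-group. In the nilpotent group
$\F(HN)$, the $p'$-subgroup $Q\cap\F(HN)$ centralizes the $p$-subgroup
$N$. By Lemma \ref{centralize}, $Q$ centralizes $N$. So
$HN=PN\times Q$ is nilpotent, and $N\le H$ by the maximality of $H$.
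Since $p$ was arbitrary, $\F(G)\le H$.
\end{proof}

\begin{rem}
Lemma \ref{mackey} holds for modules over any algebraically closed
field, with dimensions of spaces of homomorphisms in place of inner
products (this is how it is proved in \cite{HHM}). The only other fact
about representations that we used is that $\gamma^{HN}$ is irreducible
if $\gamma^G$ is. Hence Theorems A, B and C also hold for irreducible
Brauer characters, in every characteristic.
\end{rem}

\end{document}
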